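\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Mooney--Savin minimizer]{A short proof of the minimality of the Mooney--Savin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mooney and Savin that a certain singular map from $\R^3$ to $\R^2$ minimizes a smooth, uniformly convex functional. The main step is an identity with three nonnegative terms.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a smooth function on the space $M^{m\times n}$ of $m\times n$ matrices, with
\begin{equation}\label{Ellipticity}
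\lambda I\le D^2F\le \Lambda I \quad\text{for some } 0<\lambda\le\Lambda<\infty.
\end{equation}
A map ${\bf u}\in H^1(B_1;\R^m)$, where $B_1$ is the unit ball of $\R^n$, is called a minimizer of
\begin{equation}\label{Functional}
\int_{B_1}F(D{\bf u})\,dx
\end{equation}
if no map with the same boundary values gives a smaller integral. By convexity, this happens exactly when the stress $\nabla F(D{\bf u})$ is weakly divergence free.

Minimizers are smooth when $n=2$ (Morrey \cite{Mo}) and when $m=1$ (De Giorgi \cite{DG}, Nash \cite{Na}). Singular minimizers were found by Ne\v{c}as \cite{Ne} for large $n$, and by Hao, Leonardi and Ne\v{c}as \cite{HLN} for $n\ge5$. Using null Lagrangians, \v{S}ver\'ak and Yan \cite{SY1,SY2} reached $(n,m)=(3,5)$ and $(4,3)$. Mooney and Savin \cite{MS} settled the smallest case $(n,m)=(3,2)$. Later examples concern degenerate scalar integrands \cite{M}, polyconvex integrands \cite{GT} and integrands depending on the Hessian \cite{BS}.

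The map in \cite{MS} is built from the function
$$u_0(x)=\frac{x_2^2+x_3^2-x_1^2}{\sqrt2\,|x|}$$
and the linear maps $A_1x=(x_1/2,x_2,x_3)$ and $A_2x=(x_3/2,x_2,x_1)$. It is
\begin{equation}\label{MainExample}
{\bf u}=(u^1,u^2),\qquad u^i(x)=u_0(A_ix).
\end{equation}
This map is Lipschitz, one-homogeneous and not linear, so it is not differentiable at the origin. Our purpose is to give a simpler proof of the following result.

\begin{thm}[Mooney--Savin]\label{main}
There is a smooth function $F$ on $M^{2\times3}$, satisfying \eqref{Ellipticity}, for which the map \eqref{MainExample} minimizes \eqref{Functional}.
\end{thm}

The only earlier proof we know is that of \cite{MS}, and we keep its outline. One prescribes tangent planes along the gradient image of $u_0$, compatible with the Euler--Lagrange equation, that separate quadratically from the prescribed values on a band and almost separate elsewhere. The bands for $u^1$ and $u^2$ cover the sphere, and an extension lemma produces $F$. Most of \cite{MS} is devoted to finding these planes. The gradient image has cusps, and the argument there uses expansions at the cusps, cutoffs at two scales, and a case analysis over pairs of points on four arcs, carried out before and again after smoothing.

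Two observations replace that analysis. The first is that the divergence free field
\begin{equation}\label{Model}
\sigma_0(x)=\Big(-\mu\operatorname{sgn}x_1,\ (1-\mu)\frac{x'}{|x'|}\Big),\qquad \mu=\min\Big\{\frac{|x_1|}{|x'|},1\Big\},\quad x'=(x_2,x_3),
\end{equation}
is a stress for which the separation between any two points is a sum of three nonnegative terms (see \eqref{Identity}). The second is that smoothing is harmless if we work on the sphere of directions $x/|x|$, where there are no cusps. There the separation depends linearly and boundedly on a $C^1$ function of one variable, so any good polynomial approximation of that function will do. No result of \cite{MS} is used. That paper also contains a theorem on degenerate scalar functionals, which we neither need nor reprove.

In Section \ref{MainProof} we deduce Theorem \ref{main} from an extension lemma and a key proposition. Section \ref{Constructions} contains the new argument, which is the proof of the proposition. The lemma is proved in Section \ref{Appendix} by known methods.

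\section{Key Proposition and Proof of Theorem \ref{main}}\label{MainProof}

Throughout, $\Sph^2$ is the unit sphere of $\R^3$ and $|x-y|$ is the Euclidean distance.

\subsection{Extension Lemma}
The following is a parametrized form of \cite[Lemma 2.1]{MS}. We will apply it with $P=D{\bf u}$.

\begin{lem}\label{ExtensionLemma}
Let $f:\Sph^2\to\R$ and $P,V:\Sph^2\to\R^N$ be smooth. Suppose that for some $\gamma>0$,
\begin{equation}\label{QuadSep}
f(y)-f(x)-V(x)\cdot(P(y)-P(x))\ge\gamma|x-y|^2\quad\text{for all }x,y\in\Sph^2.
\end{equation}
Then there is a smooth function $F$ on $\R^N$, satisfying \eqref{Ellipticity}, with $\nabla F(P(x))=V(x)$ for all $x\in\Sph^2$.
\end{lem}

\subsection{Key Proposition}
Let $p=\sqrt2\,\nabla u_0$. This field is zero-homogeneous, and since $\sqrt2\,u_0=|x|-2x_1^2/|x|$, we have
\begin{equation}\label{Gradient}
p(x)=(1+2x_1^2)\,x-4x_1e_1\quad\text{on }\Sph^2.
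\end{equation}
The \emph{separation} of a function $g$ and a vector field $\sigma$ is
$$S(x,y)=g(y)-g(x)-\sigma(x)\cdot(p(y)-p(x)),\qquad x,y\in\Sph^2.$$
The next statement takes the place of the key proposition of \cite{MS}.

\begin{prop}\label{KeyProposition}
There is a constant $c>0$ with the following property. For every $\epsilon>0$ there are $g$ and $\sigma$, smooth and zero-homogeneous on $\R^3\setminus\{0\}$, such that $\dv\sigma=0$ and, for all $x,y\in\Sph^2$,
\begin{enumerate}
\item $S(x,y)\ge-\epsilon|x-y|^2$;
\item $S(x,y)\ge(c-\epsilon)|x-y|^2$ if $|x_1|\le1/2$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{main}}
The maps $T_ix=A_ix/|A_ix|$ are diffeomorphisms of $\Sph^2$, so there is $L\ge1$ with
$$L^{-1}|x-y|^2\le|T_ix-T_iy|^2\le L|x-y|^2,\qquad i=1,2.$$
Take $g$ and $\sigma$ from Proposition \ref{KeyProposition} with $\epsilon=c/(4L^2)$. Define $f$, and a matrix field $V$ with rows $V^1,V^2$, by
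$$f(x)=g(A_1x)+g(A_2x),\qquad V^i(x)=\sqrt2\,A_i^{-1}\sigma(A_ix).$$
The matrix $DV^i=\sqrt2\,A_i^{-1}D\sigma(A_ix)A_i$ has trace zero, so $\dv V^i=0$ away from the origin. Since $\sqrt2\,\nabla u^i(x)=A_i^Tp(A_ix)$, homogeneity gives
\begin{equation}\label{Sum}
f(y)-f(x)-V(x)\cdot(D{\bf u}(y)-D{\bf u}(x))=S(T_1x,T_1y)+S(T_2x,T_2y)
\end{equation}
for $x,y\in\Sph^2$. If $|x_1|\le|x_3|$ then $|A_1x|\ge|x_1|$, so the first coordinate of $T_1x$ is at most $1/2$ in absolute value. Otherwise the same is true of $T_2x$. In either case \eqref{Sum} is at least
$$\Big(\frac cL-2\epsilon L\Big)|x-y|^2=\frac{c}{2L}|x-y|^2.$$
Lemma \ref{ExtensionLemma} gives a smooth $F$ satisfying \eqref{Ellipticity} with $\nabla F(D{\bf u})=V$ on $\Sph^2$, hence on $\R^3\setminus\{0\}$.

Let $\psi\in C_0^\infty(B_1;\R^2)$. As $V$ is bounded, the divergence theorem shows that $\int_{B_1\setminus B_r}V\cdot D\psi\,dx=O(r^2)$. Thus $\int_{B_1}V\cdot D\psi\,dx=0$, and by density this holds for all $\psi\in H^1_0(B_1;\R^2)$. For such $\psi$ we conclude from \eqref{Ellipticity} that
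$$\int_{B_1}F(D{\bf u}+D\psi)\,dx\ge\int_{B_1}F(D{\bf u})\,dx+\frac\lambda2\int_{B_1}|D\psi|^2\,dx.$$
So ${\bf u}$ is the unique minimizer with its boundary values. \qed

\section{Constructions}\label{Constructions}

We introduce a linear family of pairs $(g,\sigma)$, compute the separation of one nonsmooth member exactly, and then approximate that member.

\subsection{Euler--Lagrange Equation}
For $\phi\in C^1([-1,1])$, let $g_\phi$ and $\sigma_\phi$ be zero-homogeneous and given on $\Sph^2$ by
\begin{equation}\label{Family}
g_\phi(x)=6\int_0^{x_1}\phi(t)(1-2t^2)\,dt,\qquad
\sigma_\phi(x)=(1-x_1^2)\phi'(x_1)\,x-2\phi(x_1)e_1.
\end{equation}
Their separation $S_\phi$ is linear in $\phi$.

\begin{lem}\label{FamilyLemma}
If $\phi$ is smooth, then $g_\phi$ and $\sigma_\phi$ are smooth and $\dv\sigma_\phi=0$ on $\R^3\setminus\{0\}$. For every $\phi\in C^1([-1,1])$ and all $x,y\in\Sph^2$,
\begin{equation}\label{Stability}
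|S_\phi(x,y)|\le5\,\|\phi'\|_{\infty}\,|x-y|^2.
\end{equation}
\end{lem}

\begin{proof}
Smoothness is clear. With $\Phi(x)=\phi(x_1/|x|)$ we have $\sigma_\phi=(\partial_1\Phi)\,x-2\Phi e_1$. Since $\partial_1\Phi$ is homogeneous of degree $-1$, Euler's identity gives
$$\dv\sigma_\phi=(-1+3-2)\,\partial_1\Phi=0.$$
By \eqref{Gradient}, the first component of $p$ on $\Sph^2$ is $2x_1^3-3x_1=-3\int_0^{x_1}(1-2t^2)\,dt$. Hence
$$S_\phi(x,y)=6\int_{x_1}^{y_1}(\phi(t)-\phi(x_1))(1-2t^2)\,dt+(1-x_1^2)\phi'(x_1)\;x\cdot(p(x)-p(y)).$$
The first term is at most $3\|\phi'\|_\infty|x-y|^2$ in absolute value. For the second, \eqref{Gradient} gives
$$x\cdot(p(x)-p(y))=\tfrac12(1+2y_1^2)|x-y|^2-2(x_1-y_1)^2,$$
which is at most $2|x-y|^2$ in absolute value.
\end{proof}

\begin{rem}
We have $\sigma_\phi=-\operatorname{curl}(\Phi\,e_1\times x)$, which is the classical stream function form of an axisymmetric divergence free field. Where $|x_1|<|x'|$, the formulas \eqref{Family} express the reduced Euler--Lagrange equation of \cite[Section 3.3]{MS} in the variable $x$.
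\end{rem}

\subsection{Preliminary Construction}
Define $\phi_0$ by
$$\phi_0(\sin\theta)=\int_0^{\tan\theta}(1-|\tau|)_+\,d\tau,\qquad|\theta|\le\pi/2.$$
This function is odd, is $C^1$ on $(-1,1)$ and is constant near $\pm1$, so it belongs to $C^1([-1,1])$. Write $g_0,\sigma_0,S_0$ for $g_{\phi_0},\sigma_{\phi_0},S_{\phi_0}$. We will see that $\sigma_0$ is the field \eqref{Model}.

\begin{prop}\label{ModelProposition}
For all $x,y\in\Sph^2$ we have $S_0(x,y)\ge0$. Moreover, there is $c>0$ such that $S_0(x,y)\ge c|x-y|^2$ whenever $|x_1|\le1/2$.
\end{prop}

\begin{proof}
{\bf Step 1: The identity.} For $\theta\in[0,\pi/2]$ let
$$a=\sin\theta\,(1+2\cos^2\theta),\qquad b=\cos\theta\,(1+2\sin^2\theta),\qquad\mu=\min\{\tan\theta,1\}.$$
Then $a'=3\cos\theta\cos2\theta$ and $b'=3\sin\theta\cos2\theta$. It follows that $(1-\mu)b'=(1-\mu)\mu a'$, and that
$$k:=a'-b'=3(\cos\theta-\sin\theta)^2(\cos\theta+\sin\theta)\ge0.$$
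The definition of $\phi_0$ gives
\begin{equation}\label{Phi0}
2\phi_0(\sin\theta)=2\mu-\mu^2,\qquad\phi_0'(\sin\theta)\cos^3\theta=1-\mu.
\end{equation}

Write
$$x=(s\sin\alpha,\ \omega\cos\alpha),\qquad y=(\tilde s\sin\beta,\ \tilde\omega\cos\beta),$$
with $\alpha,\beta\in[0,\pi/2]$, signs $s,\tilde s\in\{\pm1\}$ and unit vectors $\omega,\tilde\omega\in\R^2$. By \eqref{Phi0},
$$(1-x_1^2)\phi_0'(x_1)\,x=(1-\mu(\alpha))\,\big(s\mu(\alpha),\ \omega\big),$$
both sides being zero for $\alpha\ge\pi/4$. So \eqref{Gradient} and \eqref{Family} become
\begin{gather*}
p(x)=\big(-s\,a(\alpha),\ b(\alpha)\,\omega\big),\qquad
\sigma_0(x)=\big(-s\,\mu(\alpha),\ (1-\mu(\alpha))\,\omega\big),\\
g_0(x)=\int_0^\alpha(2\mu-\mu^2)\,a'\,d\theta=\int_0^\alpha\big(\mu a'+(1-\mu)b'\big)\,d\theta,
\end{gather*}
where we used that $g_0$ is even in $x_1$. The same formulas hold at $y$. In particular,
$$\sigma_0(x)\cdot(p(y)-p(x))=\mu(\alpha)\big[s\tilde s\,a(\beta)-a(\alpha)\big]+(1-\mu(\alpha))\big[(\omega\cdot\tilde\omega)\,b(\beta)-b(\alpha)\big].$$
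Subtracting this from $g_0(y)-g_0(x)$, we obtain
\begin{equation}\label{Identity}
\begin{split}
S_0(x,y)={}&\int_\alpha^\beta(\mu(\theta)-\mu(\alpha))\,k(\theta)\,d\theta\\
&+\mu(\alpha)\,a(\beta)\,(1-s\tilde s)+(1-\mu(\alpha))\,b(\beta)\,(1-\omega\cdot\tilde\omega).
\end{split}
\end{equation}
Since $\mu$ is nondecreasing and $k\ge0$, the integral is nonnegative for either order of $\alpha$ and $\beta$. The other two terms are also nonnegative, so $S_0\ge0$.

\smallskip
{\bf Step 2: Quadratic separation.} Let $|x_1|\le1/2$, that is, $\alpha\le\pi/6$. We compare \eqref{Identity} term by term with
$$\tfrac12|x-y|^2=\big(1-\cos(\beta-\alpha)\big)+\sin\alpha\sin\beta\,(1-s\tilde s)+\cos\alpha\cos\beta\,(1-\omega\cdot\tilde\omega).$$
For the last two terms, $\mu(\alpha)=\tan\alpha\le2/3$ gives
$$\mu(\alpha)\,a(\beta)\ge\sin\alpha\sin\beta,\qquad(1-\mu(\alpha))\,b(\beta)\ge\tfrac13\cos\alpha\cos\beta.$$
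The integral in \eqref{Identity} does not increase if we replace $\beta$ by $\beta_*=\alpha+(\beta-\alpha)/10$. Both $\alpha$ and $\beta_*$ lie in $[0,\pi/5]$, where $\mu'\ge1$ and $k$ has a positive minimum $k_0$. So the integral is at least
$$\frac{k_0}{2}(\beta_*-\alpha)^2=\frac{k_0}{200}(\beta-\alpha)^2\ge\frac{k_0}{100}\big(1-\cos(\beta-\alpha)\big).$$
We may therefore take $c=\min\{1/6,\,k_0/200\}$.
\end{proof}

\begin{rem}
The choice of $\phi_0$ has a geometric explanation. As $x$ moves along a meridian from the equator to the pole $e_1$, the stress $\sigma_0=(-\mu,1-\mu)$ moves along a segment with direction $(-1,-1)$. The gradient $p=(-a,b)$ turns back at a cusp when $\theta=\pi/4$. However, the tangent line at the cusp is orthogonal to the segment, and the component of $p$ along the segment keeps increasing. This is the inequality $k\ge0$, and it is the reason the cusp needs no separate treatment.
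\end{rem}

\subsection{Proof of Key Proposition}
Let $c$ be as in Proposition \ref{ModelProposition}. By the Weierstrass theorem there is a polynomial $\phi$ with $\|\phi'-\phi_0'\|_\infty\le\epsilon/5$. Take $g=g_\phi$ and $\sigma=\sigma_\phi$. By Lemma \ref{FamilyLemma} these are smooth, $\dv\sigma=0$, and
$$S_\phi(x,y)=S_0(x,y)+S_{\phi-\phi_0}(x,y)\ge S_0(x,y)-\epsilon|x-y|^2.$$
Both inequalities of Proposition \ref{KeyProposition} now follow from Proposition \ref{ModelProposition}. \qed

\section{Appendix}\label{Appendix}

\subsection{Convex Extension Lemma}
As in \cite{MS}, we take an envelope of paraboloids and glue it to its mollification; for this smoothing procedure see also Ghomi \cite{Gh}. The local extension that precedes these steps in \cite{MS} is not needed, because the envelope is already smooth near $P(\Sph^2)$ by the implicit function theorem. Guerra and Tione use the same argument for polyconvex extensions \cite[Section 3]{GT}.

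\begin{proof}[{\bf Proof of Lemma \ref{ExtensionLemma}}]
Choose $\lambda>0$ with $\lambda|P(y)-P(x)|^2\le\frac\gamma2|x-y|^2$ for all $x,y\in\Sph^2$. For $q\in\R^N$ set
$$Q(x,q)=f(x)+V(x)\cdot(q-P(x))+\lambda|q-P(x)|^2,\qquad E(q)=\max_{x\in\Sph^2}Q(x,q).$$

{\bf Step 1.} Fix $y\in\Sph^2$. By \eqref{QuadSep},
$$Q(x,P(y))\le Q(y,P(y))-\tfrac\gamma2|x-y|^2.$$
Thus $y$ is the only maximum point of $Q(\cdot,P(y))$, and the Hessian at this point is negative definite. By the implicit function theorem, $y$ has a neighborhood $U$ in $\Sph^2$ such that, for $q$ near $P(y)$, the function $Q(\cdot,q)$ has exactly one critical point $x(q)$ in $U$, and $x(q)$ is smooth in $q$. By compactness, all maximum points of $Q(\cdot,q)$ lie in $U$ when $q$ is close enough to $P(y)$. Hence $E(q)=Q(x(q),q)$ is smooth near $P(y)$. Since $Q(y,\cdot)$ touches $E$ from below at $P(y)$, we also have $\nabla E(P(y))=V(y)$.

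{\bf Step 2.} The function $E(q)-\lambda|q|^2$ is a maximum of affine functions with bounded slopes, so it is convex and globally Lipschitz. The standard mollifications $E_\delta$ of $E$ therefore satisfy
$$2\lambda I\le D^2E_\delta\le C(\delta)I\quad\text{on }\R^N.$$
By Step 1, $E$ is smooth on an open set $O\supset P(\Sph^2)$. Fix $\chi\in C_0^\infty(O)$ equal to $1$ near $P(\Sph^2)$, and let
$$F=E_\delta+\chi\,(E-E_\delta).$$
The last term is smooth and tends to zero in $C^2(\R^N)$ as $\delta\to0$. For small $\delta$, then, $F$ satisfies \eqref{Ellipticity} with $\Lambda=C(\delta)+\lambda$. Finally $F=E$ near $P(\Sph^2)$, so $\nabla F(P(y))=V(y)$ for all $y\in\Sph^2$.
\end{proof}

\end{document}
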